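# Feedback beyond Zeno: a fully abstract semantics for hybrid programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** When continuous evolution is treated as a computational effect, sequential composition concatenates trajectories and feedback concatenates infinitely many of them. Feedback of this kind is not robust, and it says nothing about what happens once infinitely many iterations have been spent in finite time. Yet the physical system carries on: a ball that has stopped bouncing rolls, and a chattering relay slides.

This paper gives a compositional semantics for hybrid programs that continues through such Zeno points and yields exactly the limits of executions under vanishing noise. The main result is a full abstraction theorem. It shows that what contexts can observe of a program is its set of evolutions, together with a family of convex cones attached to the evolutions of duration zero. The same cones give the law of motion after a Zeno point. Bounded safety remains semi-decidable.

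## 1. Introduction

### 1.1. Motivation and objectives

Neves, Barbosa, Hofmann and Martins [1] model continuous components as Kleisli arrows of a monad $\mathcal H$ on topological spaces. Their goal is a calculus of hybrid components in which equivalent parts can be exchanged, and in which topology accounts for robustness. The operator that resists this programme is feedback, the infinite iteration $\nu c$ of a component $c$. There are two difficulties.

The first is Zeno behaviour. If the durations of the iterates have a finite sum, the evolution of $\nu c$ ends there. Later monads support total iteration and adequate while-languages [2, 3, 4], but they count a Zeno loop as divergent. Time stops, and the code after the loop is never reached. Continuations are known for particular classes of systems, for example by adding post-Zeno dynamics to a mechanical model [5].

The second is that feedback is discontinuous. Consider the components that move a real variable at speed $+1$, or at speed $-1$, for $h$ seconds. As $h\to0$ both tend to the identity component, while their feedbacks remain $x+t$ and $x-t$. Something that a loop can observe has been lost in the limit.

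Is there, then, a compositional semantics of feedback that is robust and goes past Zeno points? If so, what exactly must it record about a component? We answer both questions for the hybrid programs of [8] with closed guards, allowing resets, nondeterminism and arbitrarily nested loops.

Our standard of correctness goes back to Hermes [6, 7]: the behaviours of a system are the limits of its executions as noise vanishes. Noise is *local*, in the sense that an instantaneous instruction disturbs only the variables it writes. Without this restriction, infinitely many bounces could carry a ball any horizontal distance in no time. We prove the following.

- **Adequacy** (Theorem 1). The limits are computed by a compositional semantics in which each evolution also records its written variables and its mean velocity.
- **Full abstraction** (Theorem 2). A program $p$ refines $q$ in every context if and only if the evolutions of $p$ are evolutions of $q$ and the *tangent cones* of $p$ are contained in those of $q$.
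- **Motion after Zeno** (Theorems 3 and 4). The Lipschitz evolutions of a loop are characterised by a differential inclusion read off from the cones of its body. Under a non-blocking assumption, loops do not stop time.
- **Verification** (Theorem 5). Bounded safety of semialgebraic programs is semi-decidable, however many Zeno points are crossed.

Theorem 2 is the central result. The obstacle is that a context may call $p$ unboundedly often in bounded time, so errors made in imitating $p$ by $q$ can accumulate. We control them, independently of the number of calls, with a vector balancing theorem of Bárány and Grinberg [9].

We work over Euclidean state spaces. The parallel operators of [1], and its components that alter earlier evolutions, are not treated.

### 1.2. Document structure

Section 2 fixes the language and its noisy executions. Section 3 defines the semantics and proves adequacy. Section 4 introduces tangent cones, and Section 5 proves full abstraction. Section 6 describes feedback beyond the Zeno time, and Section 7 turns to verification. Section 8 concludes and discusses related work.

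## 2. Preliminaries

### 2.1. Hybrid programs

States are points of $\mathbb R^n$, with coordinates $x_1,\dots,x_n$. All Euclidean spaces carry the maximum norm. For $W\subseteq\{1,\dots,n\}$, we write $\mathbb R^W$ for the subspace of vectors supported in $W$, and $s_W$ for the projection of $s$ onto it.

**Definition 1.** There are two kinds of *atom*:

- $\mathsf{jump}(W,G)$, where $G\subseteq\mathbb R^n\times\mathbb R^W$ is closed;
- $\mathsf{flow}(F)$, where $F\subseteq\mathbb R^n\times\mathbb R^n$ is closed, and the sets $F(s)=\{v\mid(s,v)\in F\}$ are convex (possibly empty) and uniformly bounded for $s$ in a bounded set.

*Programs* are regular expressions over atoms $a$:
$$p,q::=a\mid\mathsf{skip}\mid\mathsf{abort}\mid p;q\mid p+q\mid p^* .$$

A jump overwrites the variables in $W$ with values that $G$ relates to the current state. A flow follows $\dot x\in F(x)$ for some time. For closed $Q$ and continuous $f,g$, this includes tests $?Q$ (with $W=\emptyset$), assignments $x_i:=g$, and differential equations $(\dot x=f\ \&\ Q)$ with domain $Q$. Conditionals and while-loops are encoded as usual, using the closures of a guard and of its negation.

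### 2.2. Evolutions and noisy runs

A limit of executions may visit many states at one instant. As is customary for hybrid systems [10], we therefore compare trajectories through their graphs.

**Definition 2.** An *evolution* is a tuple $e=(s,\Gamma,d,s')$, where $d\ge0$ and $\Gamma\subseteq[0,d]\times\mathbb R^n$ is a compact set that contains $(0,s)$ and $(d,s')$ and projects onto $[0,d]$. The four entries are its *start*, *graph*, *duration* and *end*. Its *displacement* is
$$\Delta e=(d,\,s'-s).$$
It is *instantaneous* if $d=0$.

The distance between two evolutions is the largest of the distances between their entries, with the Hausdorff metric on graphs. A closed set of evolutions whose graphs lie in a common bounded set is compact.

If $e$ ends where $e'$ starts, their concatenation $ee'$ is obtained by shifting the graph of $e'$ in time and taking the union. This operation is continuous. We identify a continuous curve on a compact interval with the evolution it traces, shifted to start at time $0$. Pre-dynamical Kleisli arrows $\mathbb R^n\to\mathcal H\mathbb R^n$ with finite durations [1] thus become sets of evolutions, and Kleisli composition becomes concatenation.

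**Definition 3.** Let $\varepsilon\ge0$.

- An *$\varepsilon$-step* of $\mathsf{jump}(W,G)$ is a pair $(s,s')$ with $s'-s\in\mathbb R^W$ and $\operatorname{dist}((s,s'_W),G)\le\varepsilon$. Its graph is $\{0\}\times\{s,s'\}$.
- An *$\varepsilon$-step* of $\mathsf{flow}(F)$ consists of a state $s$, a duration $d\ge0$ and a bounded measurable $u:[0,1]\to\mathbb R^n$. Writing $\gamma(\theta)=s+d\int_0^\theta u$, we require
$$\operatorname{dist}\big((\gamma(\theta),u(\theta)),F\big)\le\varepsilon\quad\text{for almost all }\theta .$$
The step ends at $\gamma(1)$, has graph $\{(\theta d,\gamma(\theta))\mid\theta\in[0,1]\}$, and has *mean velocity* $\int_0^1u$.

An *$\varepsilon$-run* of $p$ is a finite sequence of consecutive $\varepsilon$-steps whose atoms spell a word in the regular language of $p$. A run of the empty word is a single state.

Each run determines an evolution by concatenation, and we apply the vocabulary of evolutions to runs. Translating an $\varepsilon$-run by a vector $y$ gives an $(\varepsilon+|y|)$-run. To *glue* a sequence of runs from a state $s$ is to translate the first so that it starts at $s$, and each of the others so that it starts where its predecessor ends.

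**Definition 4.** $\mathrm{Obs}(p)$ is the set of evolutions that are limits of $\varepsilon_k$-runs of $p$ with $\varepsilon_k\to0$. A *context* $C$ is a program with any number of occurrences of a hole. We write $p\sqsubseteq q$ if
$$\mathrm{Obs}(C[p])\subseteq\mathrm{Obs}(C[q])\quad\text{for every context }C,$$
and $p\simeq q$ if $p\sqsubseteq q$ and $q\sqsubseteq p$.

This notion of behaviour is robust. Suppose that $p_k$ arises from $p$ by replacing each set $G$ or $F$ by a subset of its $\varepsilon_k$-neighbourhood, with $\varepsilon_k\to0$. Every $\delta$-run of $p_k$ is a $(\delta+\varepsilon_k)$-run of $p$, so every limit of evolutions $e_k\in\mathrm{Obs}(p_k)$ belongs to $\mathrm{Obs}(p)$. Moreover, for the usual programs measurement errors alone produce all of $\mathrm{Obs}(p)$.

**Lemma 1.** *Let $p$ be built from tests, continuous assignments and differential equations with Lipschitz vector fields. Then $\mathrm{Obs}(p)$ is unchanged if equations must be solved exactly, and the only noise is that tests, domains and assigned expressions are evaluated at a state within $\varepsilon$ of the true one.*

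*Proof.* In appendix. ∎

## 3. The jet semantics

Sets of evolutions cannot serve as denotations.

**Example 1.** For $a\in\mathbb R$ define
$$\mathit{pulse}_a=(x_2:=0);\ (\dot x_1=a,\ \dot x_2=1\ \&\ x_2\le0).$$
In an $\varepsilon$-run the flow lasts $O(\varepsilon)$ seconds. Hence $\mathrm{Obs}(\mathit{pulse}_a)=\mathrm{Obs}(x_2:=0)$ for every $a$. However, repeating rounds of duration $\varepsilon$ shows that $\mathrm{Obs}(\mathit{pulse}_a^*)$ contains the curve $t\mapsto(at,0)$ on $[0,1]$. No other value of $a$ produces this curve. Thus $\mathrm{Obs}(p^*)$ is not a function of $\mathrm{Obs}(p)$.

We must therefore let an evolution keep a velocity even when its duration is zero.

**Definition 5.** A *jet* is a triple $b=(e,W,v)$, where $e=(s,\Gamma,d,s')$ is an evolution, $W\subseteq\{1,\dots,n\}$ and $v\in\mathbb R^n\cup\{\bot\}$, such that
$$s'-s-dv\in\mathbb R^W .$$
If $v=\bot$ we require $d=0$ and read $dv$ as $0$. Two jets are at infinite distance if their sets $W$ differ or exactly one has velocity $\bot$. Otherwise their distance is the larger of the distances between their evolutions and between their velocities.

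Here $W$ lists the written variables, and $\bot$ means that no flow was executed.

Let $b_j=(e_j,W_j,v_j)$, for $1\le j\le k$, be jets with consecutive evolutions of durations $d_j$, and put $d=\sum_jd_j$. Their *products* are the jets
$$\Big(e_1\cdots e_k,\ \ \bigcup_jW_j,\ \ \sum_{v_j\ne\bot}\lambda_jv_j\Big), \tag{1}$$
where $\lambda$ is a probability vector on $\{j\mid v_j\neq\bot\}$ with $\lambda_jd=d_j$. If all $v_j$ are $\bot$, the last entry is $\bot$. The weights are forced when $d>0$ and arbitrary when $d=0$. The empty products are the jets $((s,\{(0,s)\},0,s),\emptyset,\bot)$.

Taking products defines an associative operation $R\cdot R'$ on sets of jets, as one sees by grouping weights. We write $R^*$ for the set of all finite products of elements of $R$.

A step of $\mathsf{jump}(W,G)$ has the jet $(e,W,\bot)$, and a flow step has the jet $(e,\emptyset,\int_0^1u)$, where $e$ is the evolution of the step. The jets of a run are the products of the jets of its steps. Let $\mathrm{Run}_\varepsilon(p)$ be the set of jets of $\varepsilon$-runs of $p$, and put
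$$\mathrm{Lim}(p)=\bigcap_{\varepsilon>0}\overline{\mathrm{Run}_\varepsilon(p)} .$$

**Definition 6.** The *denotation* of a program is the set of jets given by
$$
\begin{aligned}
[\![a]\!]&=\mathrm{Run}_0(a), & [\![p;q]\!]&=[\![p]\!]\cdot[\![q]\!],\\
[\![\mathsf{skip}]\!]&=\emptyset^*, & [\![p+q]\!]&=[\![p]\!]\cup[\![q]\!],\\
[\![\mathsf{abort}]\!]&=\emptyset, & [\![p^*]\!]&=\bigcap\big\{\,\overline{U^*}\ \big|\ U\text{ open},\ [\![p]\!]\subseteq U\big\}.
\end{aligned}
$$

Atoms are interpreted exactly. The clause for loops uses only the denotation of the body and the topology of jets. It is modelled on Conley's chain relation [11].

Adequacy rests on two lemmas.

**Lemma 2.** *Let $b_k\in\mathrm{Run}_{\varepsilon_k}(p)$, with $\varepsilon_k\to0$, have graphs in a common bounded set. Then a subsequence converges to an element of $\mathrm{Lim}(p)$. Consequently:*

1. *$\mathrm{Obs}(p)$ is the set of evolutions of the jets in $\mathrm{Lim}(p)$.*
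2. *Given a bounded set $B$ and a neighbourhood $U$ of $\mathrm{Lim}(p)$, there is $\delta>0$ such that every jet in $\mathrm{Run}_\delta(p)$ with graph in $B$ lies in $U$.*
3. *The jets in $\mathrm{Lim}(p)$ with graph in a given compact set form a compact set.*

*Proof.* The program has finitely many atoms, so its $1$-runs have bounded velocities while they stay in a bounded set. There are finitely many choices of $W$. The $b_k$ therefore lie in a compact set of jets. Their limit points lie in $\mathrm{Lim}(p)$ because $\mathrm{Run}_\varepsilon(p)$ increases with $\varepsilon$. Items 1 and 2 follow by extracting subsequences. Item 3 follows from the same velocity bound and the closedness of $\mathrm{Lim}(p)$. ∎

Let $N_\varepsilon(p)$ be the set of jets that agree with some element of $\mathrm{Run}_\varepsilon(p)$ in every entry except the graph, the two graphs being at distance at most $\varepsilon$. Durations and endpoints are exact here, so errors in graphs do not add up under concatenation. Hence
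$$N_\varepsilon(p)\cdot N_\varepsilon(q)\subseteq N_\varepsilon(p;q),\qquad N_\varepsilon(p)^*\subseteq N_\varepsilon(p^*), \tag{2}$$
and clearly
$$\bigcap_{\varepsilon>0}\overline{N_\varepsilon(p)}=\mathrm{Lim}(p). \tag{3}$$

**Lemma 3.** *For every $\varepsilon>0$, the set $N_\varepsilon(p)$ is a neighbourhood of $\mathrm{Lim}(p)$.*

*Proof.* Fix $b_0\in\mathrm{Lim}(p)$. Let $M$ bound the velocities in all $1$-runs of $p$ whose graph is within $1$ of that of $b_0$. Let $0<\eta\le1$, and let $\tilde b$ be any jet within $\eta$ of $b_0$. Choose an $\eta$-run $\rho$ of $p$ with a jet $b$ within $\eta$ of $b_0$. Both jets have the same $W$. Denote the other entries of $b$ by $s,\Gamma,d,s',v$, and those of $\tilde b$ by the same letters with tildes. Put
$$r=s'-s-dv,\qquad\tilde r=\tilde s'-\tilde s-\tilde d\tilde v .$$
Both vectors lie in $\mathbb R^W$, and $r$ is the sum of the increments of the jumps in $\rho$. Let $\lambda_j$ be the weights in (1) that produce $b$ from the flow steps $(d_j,u_j)$ of $\rho$.

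Build a new run of the same word, starting at $\tilde s$, as follows.

- Give the $j$-th flow step the duration $\lambda_j\tilde d$ and the velocity function $u_j+\tilde v-v$. (If $v=\bot$ there are no flow steps.)
- Keep the increments of the jumps, except that for each $i\in W$ the amount $(\tilde r-r)_i$ is added to coordinate $i$ in one jump that writes $x_i$.

The new run has duration $\tilde d$ and ends at $\tilde s+\tilde d\tilde v+\tilde r=\tilde s'$. With the same weights it has velocity $\tilde v$. Corresponding points of the two runs differ in time by at most $|\tilde d-d|$, in velocity by $|\tilde v-v|$, and in state by at most
$$|\tilde s-s|+M|\tilde d-d|+\tilde d\,|\tilde v-v|+|\tilde r-r| .$$
All these quantities are $O(\eta)$, with a constant that depends only on $p$ and $b_0$, and not on the number of steps. The new run is thus an $O(\eta)$-run whose graph is within $O(\eta)$ of $\tilde\Gamma$. So $\tilde b\in N_\varepsilon(p)$ when $\eta$ is small enough. ∎

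**Theorem 1 (Adequacy).** *For every program, $[\![p]\!]=\mathrm{Lim}(p)$. In particular, $\mathrm{Obs}(p)$ is the set of evolutions of the jets in $[\![p]\!]$.*

*Proof.* We use induction on $p$. The cases $\mathsf{skip}$, $\mathsf{abort}$ and $+$ are immediate. The case of a jump follows from the closedness of $G$.

For $\mathsf{flow}(F)$, take $\varepsilon_k$-steps with convergent jets and $\varepsilon_k\to0$. Along a subsequence, $u_k\to u$ weakly in $L^2$ and $\gamma_k\to\gamma$ uniformly, where $\gamma(\theta)=s+d\int_0^\theta u$. Since $F$ is closed and locally bounded, for almost every $\theta$ the set $F(\gamma(\theta))$ is nonempty and its distance to $u_k(\theta)$ tends to $0$. Convexity and Mazur's lemma give $u(\theta)\in F(\gamma(\theta))$ almost everywhere. So the limit is the jet of a $0$-step. The opposite inclusion is trivial.

An element of $\mathrm{Lim}(p;q)$ is a limit of products of jets in $\mathrm{Run}_{\varepsilon_k}(p)$ and $\mathrm{Run}_{\varepsilon_k}(q)$. By Lemma 2, we may assume that both factors and the weights converge. Hence it lies in $[\![p]\!]\cdot[\![q]\!]$. Conversely, for every $\varepsilon>0$,
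$$
\begin{aligned}
&[\![p]\!]\cdot[\![q]\!]\\
\subseteq\ &\qquad\{\text{ Induction hypothesis, Lemma 3 }\}\\
&N_\varepsilon(p)\cdot N_\varepsilon(q)\\
\subseteq\ &\qquad\{\text{ Property (2) }\}\\
&N_\varepsilon(p;q),
\end{aligned}
$$
and (3) applies.

Finally, let $b\in\mathrm{Lim}(p^*)$ and let $U\supseteq[\![p]\!]$ be open. Then $b$ is a limit of products of jets in $\mathrm{Run}_{\varepsilon_k}(p)$, all with graphs in one bounded set. By Lemma 2, for large $k$ all these factors lie in $U$. Hence $b\in\overline{U^*}$. Conversely,
$$
\begin{aligned}
&[\![p^*]\!]\\
\subseteq\ &\qquad\{\text{ Take for $U$ the interior of $N_\varepsilon(p)$, Lemma 3 }\}\\
&\overline{N_\varepsilon(p)^*}\\
\subseteq\ &\qquad\{\text{ Property (2) }\}\\
&\overline{N_\varepsilon(p^*)},
\end{aligned}
$$
and (3) applies again. ∎

Since runs depend only on the language of a program, we obtain a large stock of laws.

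**Corollary 1.** *Every identity of regular expressions holds for denotations. Moreover, $\mathrm{Obs}(p;q)$ consists of the concatenations of elements of $\mathrm{Obs}(p)$ with elements of $\mathrm{Obs}(q)$.*

In particular, the usual laws of feedback survive the passage through Zeno points:
$$p^*\simeq\mathsf{skip}+p;p^*,\qquad(p;q)^*;p\simeq p;(q;p)^*,\qquad(p+q)^*\simeq p^*;(q;p^*)^* .$$

## 4. … and its tangent cones

Jets carry more information than contexts can see. We now isolate the visible part.

**Definition 7.** For an instantaneous jet $b=(e,W,v)$, put
$$\operatorname{cone}(b)=\{(\tau,\tau v+r)\mid\tau\ge0,\ r\in\mathbb R^W\}\subseteq\mathbb R\times\mathbb R^n ,$$
where only $\tau=0$ is allowed if $v=\bot$.

Given states $s,s'$ and a compact set $A\subseteq\mathbb R^n$, let $I_p(s,A,s')$ be the set of instantaneous jets in $[\![p]\!]$ from $s$ to $s'$ with graph in $\{0\}\times A$. The *tangent cone* $K_p(s,A,s')$ is the set of finite nonempty sums of vectors taken from the cones of these jets.

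Informally, $K_p(s,A,s')$ contains the drifts in time and state that can be accumulated by repeating, very many times, an instantaneous passage from $s$ to $s'$ inside $A$. It is empty if there is no such passage.

**Lemma 4.** *Write $I=I_p(s,A,s')$ and $K=K_p(s,A,s')$.*

1. *Suppose $I\neq\emptyset$. Let $W_I$ be the union of the sets $W$ occurring in $I$, and $V_I$ the convex hull of the velocities other than $\bot$ occurring in $I$. Then $s'-s\in\mathbb R^{W_I}$, and $K$ is the closed convex cone*
$$\big(\{0\}\times\mathbb R^{W_I}\big)\ \cup\ \{(\tau,\tau v+r)\mid\tau>0,\ v\in V_I,\ r\in\mathbb R^{W_I}\}.$$
2. *For every $\eta>0$ there is $\kappa>0$ with the following property. If $\rho$ is a $\kappa$-run of $p$ of duration $d\le\kappa$, whose start, states and end are within $\kappa$ of $s$, $A$ and $s'$ respectively, then $K\ne\emptyset$ and*
$$\operatorname{dist}(\Delta\rho,K)\le\eta d .$$

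*Proof.* For item 1, the formula is obtained by collecting terms, and $s'-s\in\mathbb R^{W_I}$ holds by Definition 5. The set $I$ is compact by Lemma 2. Hence $V_I$ is compact and $K$ is closed.

If item 2 fails, take offending runs with $\kappa\to0$ and choose jets $(e_k,W_k,v_k)$ for them. By Lemma 2, a subsequence converges to some $b=(e,W,v)\in I$. Eventually $W_k=W$, and either $v_k=v=\bot$ or $|v_k-v|\le\eta$. Now $\Delta e_k=(d_k,d_kv_k+r_k)$ with $r_k\in\mathbb R^W$. This is within $\eta d_k$ of $(d_k,d_kv+r_k)\in\operatorname{cone}(b)$, a contradiction. ∎

The error in item 2 is proportional to time, and $K$ is closed under sums. So a sum of any number of such displacements is within $\eta$ times their total duration of $K$.

Conversely, small drifts can be realised.

**Lemma 5.** *Let $(e,W,v)\in I_p(s,A,s')$ and $\varepsilon>0$. Suppose that $\tau\ge0$, $r\in\mathbb R^W$ and $\tilde v-v$ are small enough, with $\tau=0$ and $\tilde v=\bot$ if $v=\bot$. Then $p$ has an $\varepsilon$-run from $s$ with displacement*
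$$(\tau,\ s'-s+\tau\tilde v+r)$$
*whose states are all within $\varepsilon$ of $A$.*

*Proof.* Let $\{0\}\times A'$ be the graph of $e$, and put $\tilde s'=s'+\tau\tilde v+r$. Consider the evolution from $s$ to $\tilde s'$ with graph $([0,\tau]\times A')\cup\{(\tau,\tilde s')\}$. Together with $W$ and $\tilde v$ it forms a jet, which tends to $(e,W,v)$ as the parameters shrink. By Lemma 3 it eventually lies in $N_{\varepsilon/2}(p)$. Once also $|\tilde s'-s'|\le\varepsilon/2$, this gives the required run. ∎

A vector in a tangent cone may come from several jets, so no single run need realise it. We shall alternate between runs, and the next result keeps the resulting error bounded.

**Lemma 6 (Bárány and Grinberg [9]).** *Let $Y_1,\dots,Y_N$ be subsets of the ball of radius $R$ about $0$ in a normed space of dimension $D$, with $0\in\operatorname{conv}Y_j$ for all $j$. Then there are $y_j\in Y_j$ such that $|y_1+\dots+y_k|\le2DR$ for all $k\le N$.*

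*Proof.* Recalled in appendix. ∎

We say that a run *$\varepsilon$-follows* an evolution $e$ if its start, end and duration are within $\varepsilon$ of those of $e$, and every point of its graph is within $\varepsilon$ of the graph of $e$. This is one half of being at distance at most $\varepsilon$. Put $\beta=6n+9$.

**Lemma 7.** *Let $e=e_1\cdots e_N$. For each $j$, let $\mathcal R_j$ be a set of $\varepsilon$-runs that $\varepsilon$-follow $e_j$. Suppose that there are vectors*
$$y_j\in\operatorname{conv}\{\Delta\rho\mid\rho\in\mathcal R_j\}\qquad\text{with}\qquad\sum_j|y_j-\Delta e_j|\le\varepsilon .$$
*Then one can choose $\rho_j\in\mathcal R_j$ so that gluing them from the start of $e$ gives a $\beta\varepsilon$-run that $\beta\varepsilon$-follows $e$.*

*Moreover, if all runs in $\mathcal R_j$ are at distance at most $\varepsilon$ from $e_j$, then every point that $e_j$ contributes to the graph of $e$ is within $\beta\varepsilon$ of the graph of the glued run.*

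*Proof.* For $\rho\in\mathcal R_j$ we have $|\Delta\rho-\Delta e_j|\le2\varepsilon$, and thus $|\Delta\rho-y_j|\le3\varepsilon$. Apply Lemma 6 in dimension $n+1$ to the sets $\{\Delta\rho-y_j\mid\rho\in\mathcal R_j\}$. It gives runs $\rho_j$ with
$$\Big|\sum_{j\le k}(\Delta\rho_j-\Delta e_j)\Big|\le6(n+1)\varepsilon+\varepsilon=(6n+7)\varepsilon\qquad\text{for all }k .$$
In the glued run, each piece therefore starts and ends within $(6n+7)\varepsilon$, in time and in state, of the corresponding piece of $e$. In particular, $\rho_j$ has been translated by at most $(6n+8)\varepsilon$. Adding the initial tolerance $\varepsilon$ gives all the claims. ∎

## 5. Full abstraction

A program *does not use* $x_n$ if none of its jumps writes $x_n$, all velocities in its flows have last coordinate $0$, and its sets $G$ and $F$ are invariant under changing the last coordinate of the state. Such a variable can always be added. It serves as a private stopwatch for the context.

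**Theorem 2 (Full abstraction).** *Let $p$ and $q$ be programs that do not use $x_n$. Then $p\sqsubseteq q$ if and only if*
$$\mathrm{Obs}(p)\subseteq\mathrm{Obs}(q)\qquad\text{and}\qquad K_p(s,A,s')\subseteq K_q(s,A,s')\ \text{ for all }s,A,s' . \tag{4}$$

We prepare each direction with a lemma. The first says that $q$ can imitate a run of $p$ exactly on average.

**Lemma 8.** *Assume (4) and let $\varepsilon>0$. Let $U_\varepsilon$ be the set of jets $(e,W,v)$ such that $\Delta e$ is a convex combination of displacements of $\varepsilon$-runs of $q$ that $\varepsilon$-follow $e$. Then $U_\varepsilon$ is a neighbourhood of $[\![p]\!]$.*

*Proof.* Fix $b_0=(e_0,W,v_0)\in[\![p]\!]$ with $e_0=(s_0,\Gamma_0,d_0,s_0')$. Let $b=(e,W,v)$, with $e=(s,\Gamma,d,s')$, tend to $b_0$.

*Case $d_0>0$.* By (4) and Theorem 1, there is a jet $(e_0,W',v')\in[\![q]\!]$. Put $r'=s_0'-s_0-d_0v'\in\mathbb R^{W'}$. Then
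$$\big(e,\ W',\ (s'-s-r')/d\big)$$
is a jet that tends to $(e_0,W',v')$. By Lemma 3 it eventually lies in $N_\varepsilon(q)$. A single run of $q$ then shows that $b\in U_\varepsilon$.

*Case $d_0=0$.* Write $\Gamma_0=\{0\}\times A$ and $I=I_q(s_0,A,s_0')$. By (4), $\operatorname{cone}(b_0)\subseteq K_q(s_0,A,s_0')$. By Lemma 4, it follows that $I\ne\emptyset$, that $W\subseteq W_I$, and that $v_0\in V_I+\mathbb R^{W_I}$ if $v_0\neq\bot$.

Suppose first that $v_0\neq\bot$. Choose jets $(e_l,W_l,v_l)\in I$, for $1\le l\le m$, and a probability vector $\alpha$ supported on $\{l\mid v_l\neq\bot\}$, such that
$$\bigcup_lW_l=W_I,\qquad v_0-\sum_l\alpha_lv_l\in\mathbb R^{W_I}.$$
Put $\tilde v_l=v_l+v-v_0$, or $\bot$ if $v_l=\bot$, and
$$r=(s'-s)-(s_0'-s_0)-d\sum_l\alpha_l\tilde v_l .$$
Modulo $\mathbb R^{W_I}$ the three terms equal $dv$, $0$ and $dv$. Hence $r\in\mathbb R^{W_I}$, and we can write $r=\sum_lr_l$ with $r_l\in\mathbb R^{W_l}$ and $|r_l|\le|r|$.

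As $b\to b_0$ we have $d\to0$, $r\to0$ and $\tilde v_l\to v_l$. So Lemma 5 eventually gives $\varepsilon/2$-runs $\rho_l$ of $q$ from $s_0$, with states within $\varepsilon/2$ of $A$, and with
$$\Delta\rho_l=\big(m\alpha_ld,\ \ s_0'-s_0+m\alpha_ld\,\tilde v_l+mr_l\big).$$
For $b$ close to $b_0$ these runs $\varepsilon$-follow $e$. By the definition of $r$,
$$\frac1m\sum_l\Delta\rho_l=(d,\,s'-s)=\Delta e .$$

If $v_0=\bot$, then $d=0$. The same argument applies with all $\alpha_l=0$ and $\tilde v_l=v_l$, the jets being chosen only so that $\bigcup_lW_l=W_I$. ∎

The second lemma builds a context that tests membership in a cone. Let $z=(0,\dots,0,1)$. Fix $\tau\ge0$, together with points $s,s',w$ and a compact set $A$, all in the hyperplane $x_n=0$. Put $\ell=s+\mathbb Rz$, $\ell'=s'+\mathbb Rz$ and $D=\{i\mid s_i\neq s_i'\}$. Define
$$C=\big(\ ?\ell\ ;\ [\,\cdot\,]\ ;\ ?\ell'\ ;\ x_D:=s_D\ ;\ (\dot x=z-w\ \&\ \ell)\ \big)^* ,$$
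where $x_D:=s_D$ stands for $\mathsf{jump}(D,\mathbb R^n\times\{s_D\})$. The context pushes the state in direction $-w$ while its stopwatch runs. It can keep going only if the program in the hole pushes back.

Call an evolution a *witness* if it starts at $s$, has displacement $(1+\tau,z)$, and has its graph inside
$$\Sigma=\Big\{\Big(t,\ a+\frac{t}{1+\tau}\,z\Big)\ \Big|\ t\ge0,\ a\in A\Big\}.$$

**Lemma 9.** *Suppose that $p$ does not use $x_n$. Then $\mathrm{Obs}(C[p])$ contains a witness if and only if $(\tau,w)\in K_p(s,A,s')$.*

*Proof.* Translating a run of $p$ along $z$ adds no noise. Also, an $\varepsilon$-run of $p$ of duration $d$ changes $x_n$ by at most $\varepsilon d$.

Suppose that $(\tau,w)=\sum_{l=1}^m(\tau_l,w_l)$, with each summand in the cone of a jet in $I_p(s,A,s')$. Note that then $s,s'\in A$. Let $\varepsilon>0$. For large $N$, Lemma 5 gives $\varepsilon$-runs $\rho_l$ of $p$ from $s$, with states within $\varepsilon$ of $A$ and displacements
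$$(\tau_l/N,\ s'-s+w_l/N).$$
Form a round of the loop from $\rho_l$, the two tests, a reset with increment $s-s'$, and a flow of duration $1/(mN)$ with velocity $z-w$. The rounds for $l=1,\dots,m$ form a cycle with displacement $(1+\tau,z)/N$.

Glue $N$ such cycles from $s$. Each cycle starts at a point $(t,s+tz/(1+\tau))$, and each of its rounds starts within $O(1/N)$ of that point. The result is an $(\varepsilon+O(1/N))$-run of $C[p]$, with displacement $(1+\tau,z)$ and graph within $\varepsilon+O(1/N)$ of $\Sigma$. Letting $\varepsilon\to0$ and $N\to\infty$, Lemma 2 yields a witness.

Conversely, let $\varepsilon_k$-runs of $C[p]$ converge to a witness, with $\varepsilon_k\to0$. On their graphs, $x_n-t/(1+\tau)$ tends to $0$ uniformly. A call of $p$ of duration $d$ changes this quantity by at least $d\,(1/(1+\tau)-\varepsilon_k)$. So the durations of the calls tend to $0$ uniformly.

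Translate each call along $z$ so that it starts in the hyperplane $x_n=0$. Its start, states and end then approach $s$, $A$ and $s'$ uniformly. There is at least one call, since the witness has positive duration. By Lemma 4, the cone $K=K_p(s,A,s')$ is nonempty, and the sum $Y_k$ of the displacements of all calls satisfies $\operatorname{dist}(Y_k,K)\to0$.

Let $T_k$ be the total time spent in the flow of the context. Let $r_k\in\mathbb R^D$ be the sum of the increments of its resets. Adding up displacements gives
$$Y_k+(0,r_k)+T_k\,(1,z-w)\longrightarrow(1+\tau,z).$$
The last coordinate shows that $T_k\to1$. Hence $Y_k+(0,r_k)\to(\tau,w)$. By Lemma 4, $K$ is closed and invariant under addition of $\{0\}\times\mathbb R^D$. Therefore $(\tau,w)\in K$. ∎

*Proof of Theorem 2.* Suppose that $p\sqsubseteq q$. The trivial context gives $\mathrm{Obs}(p)\subseteq\mathrm{Obs}(q)$. Let $(\tau,w)\in K_p(s,A,s')$. Since $x_n$ is not used, $w_n=0$, and $x_n$ is constant on the graphs of all jets of $p$ and $q$. Replacing $A$ by its slice through $s$ and translating along $z$, we may assume that $s$, $s'$ and $A$ lie in the hyperplane $x_n=0$. By Lemma 9, $\mathrm{Obs}(C[p])$ contains a witness. So does $\mathrm{Obs}(C[q])$, and Lemma 9 gives $(\tau,w)\in K_q(s,A,s')$.

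Now assume (4). Let $C$ be any context, $e\in\mathrm{Obs}(C[p])$ and $0<\varepsilon<1$. Choose an $\varepsilon$-net of the graph of $e$, with $m$ points say. For small $\delta\le\varepsilon$, take a $\delta$-run of $C[p]$ at distance at most $\varepsilon$ from $e$. Split it into segments $e_1,\dots,e_N$, each of which is either a step of an atom of $C$ or a call of $p$. If $N=0$, it is already a run of $C[q]$. Otherwise, *mark* at most $m$ segments so that every net point is within $\varepsilon$ of a marked segment.

The graphs of the segments lie in a bounded set that does not depend on $\delta$. By Lemmas 2 and 8, we may therefore take $\delta$ so small that every call has its jets in $U_\varepsilon$ and is within $\varepsilon/(4m)$ of $\mathrm{Obs}(p)$. Define sets of runs as follows.

- For a step of $C$, let $\mathcal R_j$ consist of that step.
- For an unmarked call, let $\mathcal R_j$ consist of the runs of $q$ given by the definition of $U_\varepsilon$.
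- For a marked call, let $\mathcal R_j$ consist of one $\varepsilon$-run of $q$ within $\varepsilon/(2m)$ of $e_j$. Such a run exists because $\mathrm{Obs}(p)\subseteq\mathrm{Obs}(q)$.

In the first two cases we can take $y_j=\Delta e_j$. Each of the at most $m$ marked calls contributes an error of at most $\varepsilon/m$. So Lemma 7 applies, and gives a $\beta\varepsilon$-run of $C[q]$ that $\beta\varepsilon$-follows $e_1\cdots e_N$. By the last clause of that lemma, its graph passes within $(\beta+1)\varepsilon$ of every net point. The run is thus at distance at most $(\beta+2)\varepsilon$ from $e$. As $\varepsilon$ was arbitrary, $e\in\mathrm{Obs}(C[q])$. ∎

The pair $(\mathrm{Obs}(p),K_p)$ is read off from $[\![p]\!]$. Since $\sqsubseteq$ is a precongruence, all program constructs act monotonically on such pairs, and the pairs form a fully abstract model. The theorem also identifies a case in which the plain evolutions of [1] suffice.

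**Corollary 2.** *If $\mathrm{Obs}(p)$ contains no instantaneous evolution, then $p\sqsubseteq q$ if and only if $\mathrm{Obs}(p)\subseteq\mathrm{Obs}(q)$.*

Indeed, all cones of $p$ are then empty, and the second half of the proof did not need the unused variable.

**Example 2.** Comparing cones gives
$$\mathit{pulse}_a+\mathit{pulse}_b\ \simeq\ \mathit{pulse}_a;\mathit{pulse}_b,\qquad(x_1:=x_1)+(x_2:=x_2)\ \simeq\ (x_1:=x_1);(x_2:=x_2).$$
No context can distinguish choosing one of these invisible actions from performing both. On the other hand, $x_1:=x_1$ is not equivalent to $\mathsf{skip}$, because a value that is copied often enough may drift.

## 6. Feedback beyond the Zeno time

Before the Zeno time, the semantics agrees with ordinary feedback. Suppose that, from a state $s$, the set $\mathrm{Obs}(p)$ offers exactly one evolution $e_1$, then exactly one evolution $e_2$ from the end of $e_1$, and so on. Unfolding $p^*$ repeatedly with Corollary 1 gives the following.

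**Corollary 3.** *Every evolution in $\mathrm{Obs}(p^*)$ from $s$ either is a finite concatenation $e_1\cdots e_k$, or has for every $k$ the form $e_1\cdots e_k\,e'_k$ with $e_k'\in\mathrm{Obs}(p^*)$.*

Thus nothing new appears before the sum of the durations of the $e_k$. What happens afterwards is governed by the tangent cones.

**Definition 8.** The *sliding field* of $p$ is
$$S_p(s)=\{v\mid(1,v)\in K_p(s,\{s\},s)\}.$$

**Theorem 3.** *A Lipschitz curve $\gamma:[0,d]\to\mathbb R^n$, with $d>0$, belongs to $\mathrm{Obs}(p^*)$ if and only if there is a closed set $Z\subseteq[0,d]$, containing $0$ and $d$, such that*

1. *$\gamma|_{[a,b]}\in\mathrm{Obs}(p)$ for every connected component $(a,b)$ of $[0,d]\setminus Z$;*
2. *$\dot\gamma(t)\in S_p(\gamma(t))$ for almost every $t\in Z$.*

*Proof.* Let $\varepsilon_k$-runs of $p^*$ converge to $\gamma$, with $\varepsilon_k\to0$. Let $Z_k$ be the set of instants at which a round of the $k$-th run begins or ends. Along a subsequence, $Z_k$ converges in the Hausdorff metric to a closed set $Z\subseteq[0,d]$ containing $0$ and $d$. If $(a,b)$ is a component of its complement, the rounds in progress at time $(a+b)/2$ converge to $\gamma|_{[a,b]}$. This proves item 1.

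Almost every $t\in Z$ is a point of differentiability of $\gamma$ and a limit from the right of points of $Z$. Fix such a $t$, and put $K=K_p(\gamma(t),\{\gamma(t)\},\gamma(t))$. Given $\eta>0$, take $\kappa$ from Lemma 4. Take $t'\in Z$ slightly larger than $t$, and points of $Z_k$ that tend to $t$ and $t'$. For large $k$, all rounds between these points satisfy the hypothesis of Lemma 4(2). Summing their displacements and passing to the limit, we get
$$\operatorname{dist}\big((t'-t,\ \gamma(t')-\gamma(t)),\ K\big)\le\eta\,(t'-t).$$
Divide by $t'-t$, let $t'\to t$, and then let $\eta\to0$. This gives $(1,\dot\gamma(t))\in K$, which is item 2.

Conversely, assume items 1 and 2. Let $L\ge1$ be a Lipschitz constant for $\gamma$, and let $\varepsilon>0$. Call an interval $[a,b]$ *good* if $p^*$ has an $\varepsilon$-run within $\varepsilon$ of $\gamma|_{[a,b]}$ whose displacement differs from that of $\gamma|_{[a,b]}$ by at most $\varepsilon(b-a)$. The closures of the components in item 1 are good.

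Let $t<d$ satisfy item 2. Write $(1,\dot\gamma(t))=\sum_l(\tau_l,w_l)$ as in Definition 7. For small $h$, Lemma 5 gives $\varepsilon/2$-runs of $p$ from $\gamma(t)$ that stay within $\varepsilon/2$ of $\gamma(t)$ and have displacements $h(\tau_l,w_l)$. Gluing them requires translations of size $O(h)$ and gives the displacement $h(1,\dot\gamma(t))$. Hence $[t,t+h]$ is good for all small $h$.

Choose finitely many components of $[0,d]\setminus Z$ so that the others have total length at most $\varepsilon/2$. Apply Vitali's covering theorem to $Z$ and the good intervals $[t,t+h]$ that avoid the chosen components. Altogether we obtain finitely many non-overlapping good intervals that cover $[0,d]$ up to measure $\varepsilon$.

On each remaining interval, use the empty run at the initial state of $\gamma$ on that interval. Every run is now within $L\varepsilon$ of its piece of $\gamma$, and the errors in displacement add up to at most $(d+L)\varepsilon$. Lemma 7, applied to singleton sets $\mathcal R_j$, gives a $\beta(d+L)\varepsilon$-run of $p^*$ at distance at most $\beta(d+L)\varepsilon$ from $\gamma$. ∎

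When $p$ is a sum of equations $(\dot x=f_i\ \&\ Q_i)$, we find $S_p(s)=\operatorname{conv}\{f_i(s)\mid s\in Q_i\}$. This is the familiar convexification used for sliding motion [12]. The theorem applies equally to bodies with resets and inner loops.

**Example 3.** Let $x_1$, $x_2$ and $x_3$ be the height, vertical velocity and horizontal position of a ball, and let
$$\mathit{ball}=\big(\dot x=(x_2,-g,1)\ \&\ x_1\ge0\big);\ ?(x_1=0\wedge x_2\le0);\ x_2:=-x_2/2 .$$
Start at $(1,0,0)$. The bounces accumulate at a finite time $\zeta$, in the state $(0,0,\zeta)$. Their limit belongs to the closed set $\mathrm{Obs}(\mathit{ball}^*)$.

At a state $(0,0,a)$ the body has a single jet. It is instantaneous, with $W=\{2\}$ and $v=(0,-g,1)$. So
$$S_{\mathit{ball}}(0,0,a)=\{0\}\times\mathbb R\times\{1\}.$$
By Theorem 3 and Corollary 1, the motion continues as $t\mapsto(0,0,t)$. The ball rolls along the floor, although the program never mentions rolling.

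This is the only continuation. Consider the energy $E=gx_1+x_2^2/2$ along bounded $\varepsilon$-runs. During flows, $\dot E=O(\varepsilon)$. At a bounce, $|x_1|\le\varepsilon$, and the new value of $|x_2|$ is at most $\max(|x_2|,3\varepsilon)$. So a bounce either does not increase $E$ or leaves it at most $O(\varepsilon)$. In the limit, an evolution that starts with $x_1\ge0$ keeps $x_1\ge0$ and never exceeds its initial energy. Also, $x_3$ is never written, so it advances at unit speed. Applying this to the evolutions $e_k'$ of Corollary 3, whose initial energies tend to $0$, proves uniqueness.

Code placed after the loop can now run. For example,
$$\big(\mathit{ball}^*;\ ?(x_1=x_2=0);\ x_2:=1\big)^*$$
kicks the ball after it has stopped bouncing, and passes through any number of Zeno points.

In general the continuation need not be unique. One does exist whenever the body can always be executed in a way that involves a flow, even a flow of duration zero.

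**Theorem 4.** *Suppose that the velocities and written values of the atoms of $p$ are bounded. Suppose also that, for some $T_0$, every state is the start of a jet in $[\![p]\!]$ with $v\neq\bot$ and duration at most $T_0$. Then from every state, $\mathrm{Obs}(p^*)$ contains evolutions of arbitrarily long duration.*

*Proof.* Fix a state $s$, a time $T$ and $0<\varepsilon\le1$. By boundedness, all $1$-runs of $p^*$ from $s$ of duration at most $T+T_0+1$ stay in a compact set $X$. By boundedness and Lemma 2, the jets in the hypothesis that start in $X$ form a compact set.

Prolong each such jet by a straight segment of duration $\eta$ and velocity $v$, keeping $W$ and $v$. By Lemma 3 and compactness, there is one $\eta\in(0,1]$ for which all the prolonged jets lie in $N_\varepsilon(p)$. So from every state in $X$, the program $p$ has an $\varepsilon$-run of duration between $\eta$ and $T_0+1$.

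Chain such runs from $s$ until the total duration first reaches $T$. Then let $\varepsilon\to0$ and apply Lemma 2. ∎

## 7. From hybrid programs to finite automata

Under local noise, a run cannot be discretised by rounding each of its states. Rounding would disturb unwritten variables, and would distort the velocity of very short flows. Lemma 7 allows us to round displacements instead.

**Theorem 5.** *Let the atoms of $p$, and compact sets $X_0,X_1\subseteq\mathbb R^n$ and $B\subseteq\mathbb R\times\mathbb R^n$, be semialgebraic over $\mathbb Q$. The following property is semi-decidable, uniformly in these data: no evolution in $\mathrm{Obs}(p)$ starts in $X_0$, has its graph in $B$ and ends in $X_1$.*

*Proof.* Using the decidability of real closed fields, compute an integer $M\ge1$ that bounds the velocities of $1$-runs of $p$ whose graph stays within $1$ of $B$. For $m\ge1$, call a run *$m$-discrete* if

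- it starts in the grid $m^{-2}\mathbb Z^n$, and its jump increments lie in that grid;
- each of its flow steps either has duration zero, or consists of straight pieces of duration $1/m$ with velocities in $m^{-1}\mathbb Z^n$.

Put $\varepsilon_m=(\beta(2M+2)+2)/m$. The $m$-th *test* asks whether $p$ has an $m$-discrete $\varepsilon_m$-run whose start, graph and end lie within $\varepsilon_m$ of $X_0$, $B$ and $X_1$. This is a reachability problem in a finite graph. Its vertices record a control point of $p$, a time in $m^{-1}\mathbb Z$ and a grid state, and its edges are decided by real arithmetic.

We claim that an offending evolution exists if and only if all tests succeed. The procedure then searches for a test that fails.

If all tests succeed, Lemma 2 gives an offending evolution. Conversely, take an offending evolution and a $(1/m)$-run within $1/m$ of it. Cut its flow steps into pieces of duration at most $1/m$.

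For a jump, let $\mathcal R_j$ contain the steps obtained by rounding each coordinate of its increment up or down to the grid. Zero coordinates remain zero, and the original increment is in the convex hull of the rounded ones.

For a flow piece with start $s$, duration $d$ and velocity function $u$, let $\mathcal R_j$ contain a step of duration zero at $s$. Also let it contain each straight step from $s$ of duration $1/m$ whose velocity lies in $m^{-1}\mathbb Z^n$ and is within $1/m$ of some value $u(\theta)$ satisfying the condition of Definition 3. The mean $\int u$ is in the convex hull of these velocities. Since $d\le1/m$, the displacement $d\,(1,\int u)$ is in the convex hull of the displacements of $\mathcal R_j$.

All these steps are $\varepsilon$-steps that $\varepsilon$-follow their pieces, for $\varepsilon=(2M+2)/m$. Apply Lemma 7, translate the start to the grid, and merge the pieces that came from the same flow step. The resulting run passes the $m$-th test. ∎

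## 8. Conclusions and future work

A robust semantics of feedback can be compositional, satisfy all regular identities, and continue beyond Zeno points. Theorem 2 determines what such a semantics must add to the evolutions of [1] in order to capture vanishing noise. Evolutions of positive duration need nothing more. Instantaneous ones need a convex cone of drifts, and the whole cone is observable. Sliding motion and the contact of a ball with the floor both come from these cones.

### 8.1. Related work

The closest semantic work is that on hybrid monads [1, 2, 3, 4]. The Elgot monads of [2, 3, 4] provide total iteration and adequacy for exact execution, with no continuation after a Zeno point. Höfner and Möller [13] treat Zeno gaps in an algebra of trajectories; see [2] for a discussion of the extra behaviours this can admit. Our syntax is essentially that of Platzer [8], whose loops iterate finitely often.

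Nonstandard semantics [14] reach past Zeno times by using an infinitesimal step. Imada, Watanabe, Suenaga and Hsu [15] recently gave a temporal logic for single-loop programs of this kind, covering sliding and Zeno examples. Their traces are independent of the chosen infinitesimal under sufficient conditions. We know of no earlier full abstraction theorem for behaviour beyond Zeno points.

Vanishing measurement noise is due to Hermes [6]. Hájek [12] related it to convexification for discontinuous differential equations, and the reset-free case of Theorem 3 for sums of equations is essentially that classical result. Sanfelice, Goebel and Teel [7] proved a hybrid analogue on hybrid time domains, which end at the first Zeno time.

Continuations beyond that time have been obtained by regularisation [16], by completing mechanical models [5], from limit points [17], and under stability assumptions [18]. These works study a given system, rather than its replacement inside a larger program.

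The clause for loops adapts Conley's chain relation [11], which Bernard and Suhr [19] have developed for cone fields. It is close in spirit to the best robust approximation of reachability of Moggi, Farjudian, Duracz and Taha [20]. That approximation also passes Zeno points, but concerns the reachable sets of a whole system. Completing a space of difference quotients by velocities is the idea behind Connes' tangent groupoid [21].

Semi-decidability of safety under vanishing perturbations goes back to Fränzle [22] and to Asarin and Bouajjani [23]. What Theorem 5 adds is that unwritten variables stay exact across jumps, with no lower bound on the duration of flows.

### 8.2. Future work

The main omission is parallel composition. A parallel context can interact with a program while it runs, so Theorem 2 does not extend to it directly. Probabilistic choice is also of interest, since it should constrain the mixtures that form the tangent cones. Finally, Theorem 3 describes only Lipschitz evolutions. It would be useful to have an equally explicit description of loops in which some variables oscillate infinitely fast while others slide.

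## Appendix

**Proof of Lemma 1.** Let $L\ge1$ be a common Lipschitz constant for the vector fields. An execution with measurement errors at most $\varepsilon$ is an $L\varepsilon$-run, which gives one inclusion.

Conversely, take a $\delta$-run. In each of its flow steps, $\gamma$ stays within $\delta$ of the domain and $|u-f(\gamma)|\le(1+L)\delta$. For each of its steps $(s,s')$ of an assignment $x_i:=g$, there is a state $y$ with $|y-s|\le\delta$ and $|g(y)-s'_i|\le\delta$.

Replay the run from the same start and with the same durations. Solve the equations exactly, and write $g(y)$ at each assignment. At time $t$ the two executions differ by at most
$$\mathit{err}(t)=\big(\delta+(1+L)\delta t\big)e^{Lt}.$$
Indeed, flows preserve this bound by Grönwall's inequality. Assignments preserve it because the written coordinate has error at most $\delta$.

Every evaluation in the replay can thus be made at a state within $\delta+\mathit{err}(d)$ of the true one, where $d$ is the total duration. For bounded $d$ this tends to $0$ with $\delta$. So the replays have the same limits as the original runs. ∎

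**Proof of Lemma 6.** We use the Shapley–Folkman lemma: in dimension $D$, a finite sum of points $a_j\in\operatorname{conv}Y_j$ can be rewritten as such a sum in which $a_j\in Y_j$ for all but at most $D$ indices.

For $k=1,\dots,N$ we construct points $a^k_j\in\operatorname{conv}Y_j$, for $j\le k$, with $\sum_{j\le k}a_j^k=0$. Call $j$ *open* at stage $k$ if $a_j^k\notin Y_j$. To pass to the next stage, append the point $0\in\operatorname{conv}Y_{k+1}$. Then apply the Shapley–Folkman lemma to the sum over the open indices and the new one, leaving all other terms unchanged. At every stage at most $D$ indices are open, and a term that is not open never changes again.

Put $y_j=a_j^N$ if $j$ is not open at stage $N$, and choose $y_j\in Y_j$ arbitrarily otherwise. For every $k$, the sum $\sum_{j\le k}y_j$ differs from $\sum_{j\le k}a_j^k=0$ in at most $D$ terms, each by at most $2R$. ∎
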